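# Gaussian fluctuations of clustering point processes without a variance lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical central limit theorem for point processes with rapidly decaying correlations assumes that the variance grows like a power of the scale. For smooth statistics of hyperuniform processes the variance can stay bounded or tend to zero. We remove the assumption: every stationary clustering random measure whose structure factor is not flat at the origin has Gaussian fluctuations. This includes every stationary, exponentially clustering point process of positive intensity. The proof rests on a cumulant inequality, which also yields a Lindeberg criterion. As an application we settle three questions of Nazarov and Sodin (2010) on the zeros of the Gaussian entire function. In particular, every compactly supported $C^1$ statistic is asymptotically normal.

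## 1. Introduction

### 1.1 Setting

Let $X$ be a stationary random signed measure on $\mathbb R^d$, for example a point process. Assume that $|X|(B)$ has moments of all orders for bounded $B$. For real $f$ write
$$X(f)=\int f\,dX,\qquad \bar X(f)=X(f)-\mathbb EX(f),\qquad \sigma(f)^2=\operatorname{Var}X(f).$$
Put $h_R=h(\cdot/R)$. We call $h$ *asymptotically normal* if $\bar X(h_R)/\sigma(h_R)\Rightarrow N(0,1)$ as $R\to\infty$.

Let $\Gamma_k(f_1,\dots,f_k)$ be the joint cumulant of $X(f_1),\dots,X(f_k)$. The reduced cumulant measures $c_k$, $k\ge2$, are defined by
$$\Gamma_k(f_1,\dots,f_k)=\iint f_1(x+u_1)\cdots f_{k-1}(x+u_{k-1})\,f_k(x)\,dx\,c_k(du).\tag{1}$$
We call $X$ **clustering** if $\int(1+|u|)^N|c_k|(du)<\infty$ for all $k$ and $N$. For point processes this follows from the usual fast decay of correlations assumed in [NS2, BYY1]; see Section 2.

The structure factor $S(\xi)=\int e^{i\xi\cdot u}c_2(du)$ is smooth, bounded, even and nonnegative. Unless all its derivatives vanish at $0$,
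$$S(\xi)=P(\xi)+O(|\xi|^{2m+1}),$$
where $P\ge0$ is a nonzero homogeneous polynomial of degree $2m$. We then say that $X$ has **finite order** $m$. We call $X$ **elliptic** if, in addition, $S(\xi)\ge c\min(|\xi|,1)^{2m}$ for some $c>0$. Hyperuniformity means $S(0)=0$.

For smooth $h$ the variance $\sigma(h_R)^2$ is of order $R^{d-2m}$. So it does not grow when $2m\ge d$. This is the case for every hyperuniform clustering process in dimensions one and two.

### 1.2 Previous results

**Growing variance.** The cumulant method of Malyshev [Mal] and Martin–Yalcin [MY] gives a central limit theorem for clustering processes when $\sigma(h_R)\ge R^\delta$ for some $\delta>0$. General versions are due to Nazarov–Sodin [NS2, Theorem 1.5] and Błaszczyszyn–Yogeshwaran–Yukich [BYY1]. The recent extension [BYY2] also assumes a variance lower bound.

**Bounded or vanishing variance.** Proofs for specific models use their special structure; see [ST, RV] and the discussion in [Mas]. The best general result I know is due to Krishnapur and Yogeshwaran [KY]. They assume an integral identity for the truncated correlation functions of every order, and further conditions on these functions when the variance is smaller. Zhu and Guo [ZG] recently proved that identity for the zeros of the Gaussian entire function. They also proved it, under integrability assumptions, for processes having cutoff functions with variance tending to zero.

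**Zeros of the Gaussian entire function (GEF).** The GEF is $\sum_n\zeta_nz^n/\sqrt{n!}$, with independent standard complex Gaussians $\zeta_n$. For its zeros, Sodin and Tsirelson [ST] proved asymptotic normality of $h\in C_c^2$. Nazarov and Sodin [NS1] proved it for $h\in C_c^\alpha$, $\alpha>0$, whenever $\sigma(h_R)\ge R^{-\alpha+\varepsilon}$. This covers every $h$ when $\alpha>1$. For $0<\alpha<1$ they gave non-normal examples with $\sigma(h_R)\asymp R^{-\alpha}$. They left three questions [NS1, §1.4], of which the first two also appear in their ICM survey [NS3].

- **Q1.** Is every nonzero $h\in C^1_c$ asymptotically normal?
- **Q2.** Is $R^\alpha\sigma(h_R)\to\infty$ sufficient for $h\in C^\alpha_c$?
- **Q3.** Does their theorem extend, as they expected, to compactly supported $h\in C^\alpha\cap L^2$ with $-1<\alpha<0$?

To my knowledge these have remained open.

### 1.3 New results

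Throughout, $X$ is stationary and clustering.

**Theorem 1 (central limit theorem).** *Suppose $X$ has finite order $m$. For every $h\in L^1\cap H^m(\mathbb R^d)$,*
$$R^{m-d/2}\,\bar X(h_R)\ \Rightarrow\ N\Big(0,\ (2\pi)^{-d}\int P\,|\hat h|^2\Big),$$
*jointly for finitely many $h$. The variances converge, and the limiting variance is positive if $h\neq0$.*

*The order is automatically finite if $X$ is a point process of positive intensity and $|c_2|$ has an exponential moment.*

No variance growth and no identities among higher correlations are assumed. For example, every isotropic planar clustering process of order one has the Gaussian free field fluctuations known for the Ginibre process [RV]. Section 8 shows that the finite order hypothesis cannot be dropped.

Fix a real Schwartz function $\varphi$ with $\hat\varphi$ compactly supported and equal to $1$ near $0$. Put
$$D_mf=|f-\varphi*f|+|\nabla^m(\varphi*f)|.$$

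**Theorem 2 (cumulant inequality).** *Let $m\ge0$ be an integer with $S(\xi)=O(|\xi|^{2m})$. For every $k\ge d+2$ and $f\in L^1\cap L^\infty$, the $k$-th cumulant satisfies*
$$|\kappa_k(X(f))|\le C\,\|D_mf\|_k^k ,$$
*with $C$ independent of $f$. In particular, $|\kappa_k(X(f))|\le C\|\nabla^mf\|_k^k$ for $f\in C_c^\infty$.*

For smooth $h$ this gives $\kappa_k(X(h_R))=O(R^{d-mk})$, in place of the classical $O(R^d)$.

**Theorem 3 (Lindeberg criterion).** *Let $X$ be elliptic of order $m$. Let $f_n\in L^1\cap L^2$ be nonzero and put $\sigma_n=\sigma(f_n)$. If, for every $\varepsilon>0$,*
$$\sigma_n^{-2}\int_{\{D_mf_n>\varepsilon\sigma_n\}}(D_mf_n)^2\,dx\to0,$$
*then $\bar X(f_n)/\sigma_n\Rightarrow N(0,1)$.*

For $\alpha>0$ put $\ell=\lceil\alpha\rceil-1$. Let $\Lambda^\alpha$ consist of the compactly supported $C^\ell$ functions whose $\ell$-th derivatives are Hölder with exponent $\alpha-\ell$. Thus $C_c^\alpha\subset\Lambda^\alpha$, and $\Lambda^1$ is the compactly supported Lipschitz class. Let $\Lambda^0$ consist of the bounded Borel functions with compact support.

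**Theorem 4 (rough test functions).** *Let $\alpha\ge0$. A function $h$ that is not zero almost everywhere is asymptotically normal in each of the following cases.*

- (a) *$h\in\Lambda^\alpha$, and $\sigma(h_R)\ge R^{-\alpha+\varepsilon}$ for some $\varepsilon>0$ and all large $R$. The variance condition is automatic if $X$ has finite order $m$ and $\alpha>m-d/2$.*
- (b) *$X$ is elliptic, $h\in\Lambda^\alpha$, and $R^\alpha\sigma(h_R)\to\infty$.*
- (c) *$X$ is elliptic of order $m$, and $h\in\Lambda^\alpha$ with $\alpha\ge m-d/2$.*
- (d) *$X$ is elliptic, $h\in L^1\cap L^p$ with $2<p<\infty$, and $R^{-d/p}\sigma(h_R)\to\infty$.*

Part (a) extends the Nazarov–Sodin theorem from the GEF to all stationary clustering processes. Parts (b)–(d) go beyond it even for the GEF. For $\alpha<0$ we read $C^\alpha$ as the usual Hölder–Zygmund space $B^\alpha_{\infty,\infty}$.

**Theorem 5 (the Nazarov–Sodin questions).** *For the GEF zeros, the answers to Q1 and Q2 are yes. Indeed, every nonzero compactly supported Lipschitz function is asymptotically normal.*

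*The answer to Q3 is no. There is a compactly supported $h\in L^2$, lying in $C^\alpha$ for every $\alpha<0$, that satisfies $\sigma(h_R)\ge cR/\log^2R$ for all large $R$ and is not asymptotically normal.*

*If $C^\alpha$ is replaced in Q3 by its subspace $L^{2/|\alpha|}$, the answer becomes yes, and $R^\alpha\sigma(h_R)\to\infty$ suffices.*

By the examples in [NS1], the exponent $1$ cannot be lowered, and the divergence in Q2 cannot be weakened to a positive lower bound.

### 1.4 Method

The starting point is the scaling argument of Heinrich [H, Lemma 2]. He dilates the range of a pair statistic, and expands its variance and its covariance with the point count in reduced cumulant measures. Because these measures are finite, the nonlinear statistic is asymptotically governed by the linear one, and hence by $S(0)$. His limit is degenerate when $S(0)=0$.

We use this kind of computation precisely in the degenerate case, where it becomes a constraint. The vanishing of $S$ forces cancellations in every $c_k$ (Section 3). Such identities are known for Coulomb systems as multipole sum rules [Mar].

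Taylor expansion against the sum rules, in the spirit of [KY], puts $m$ derivatives on $k-1$ of the $k$ test functions. The sharp results need derivatives on all $k$. This is a division problem, which Hilbert's syzygy theorem solves for $k\ge d+2$ (Section 4). The separation of high and low frequencies follows [NS1].

## 2. Preliminaries

Constants $C,c$ may change from line to line. We use $\hat f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$.

By (1) and Hölder's inequality, $|\Gamma_k(f_1,\dots,f_k)|\le\|c_k\|\prod_i\|f_i\|_k$. By truncation, $X(f)$ therefore has all moments for $f\in L^1\cap L^\infty$, and (1) holds on that class. For $k=2$ it holds on $L^1\cap L^2$, where
$$\sigma(h_R)^2=(2\pi)^{-d}R^d\int S(\xi/R)\,|\hat h(\xi)|^2d\xi.\tag{2}$$
In particular $\sigma(f)\le C\|f\|_2$. If $X$ has finite order $m$, Fatou's lemma gives
$$\liminf_{R\to\infty}R^{2m-d}\sigma(h_R)^2\ge(2\pi)^{-d}\int P|\hat h|^2.\tag{3}$$
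The right side is positive for $h\ne0$, since $P>0$ almost everywhere.

Let $V=\{(\xi_1,\dots,\xi_k)\in(\mathbb R^d)^k:\sum_i\xi_i=0\}$ and $V_i=\{\xi\in V:\xi_i=0\}$. Any $k-1$ of the $\xi_i$ are coordinates on $V$. Define $F_k\in C^\infty(V)$ by
$$F_k(\xi)=\int e^{i(\xi_1\cdot u_1+\dots+\xi_{k-1}\cdot u_{k-1})}c_k(du).$$
If $f_i,\hat f_i\in L^1$, Fourier inversion gives
$$\Gamma_k(f_1,\dots,f_k)=(2\pi)^{-d(k-1)}\int_VF_k(\xi)\prod_{i=1}^k\hat f_i(\xi_i)\,d\xi_1\cdots d\xi_{k-1}.\tag{4}$$
Cumulants are symmetric, and permutations preserve the measure on $V$. Hence $F_k$ is symmetric in all $k$ variables.

Suppose a stationary point process has bounded correlation functions that factorize over two groups of points, with an error decaying faster than any power of the distance between the groups. Then it is clustering in our sense. Indeed, $k$ points of diameter $L$ split into two groups at distance at least $L/(k-1)$. The truncated correlation function is a polynomial in the correlation functions that vanishes under exact factorization. It therefore decays faster than any power of $L$. Finally, cumulant measures are finite sums of truncated correlation measures placed on diagonals.

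We use the following consequence of Marcinkiewicz's theorem.

**Janson's theorem** [J, Theorem 1]. *Let $Z_n$ be centered random variables with all moments and $\operatorname{Var}Z_n\to s^2$. If there is $k_0$ such that $\kappa_k(Z_n)\to0$ for every $k\ge k_0$, then $Z_n\Rightarrow N(0,s^2)$.*

## 3. The structure factor forces all sum rules

A smooth function *vanishes to order $m$* on a set if all its derivatives of order less than $m$ vanish there.

**Proposition 6.** *Suppose $S(\xi)=O(|\xi|^{2m})$ with $m\geq1$. Let $1\le i<k$, let $p$ be a polynomial of degree less than $m$, and let $G$ be a Borel function of polynomial growth that does not depend on $u_i$. Then*
$$\int p(u_i)\,G(u)\,c_k(du)=0.\tag{5}$$
*Moreover, $F_k$ vanishes to order $m$ on each of $V_1,\dots,V_k$.*

*Proof.* By symmetry take $i=1$. Fix real $g_2,\dots,g_k\in C_c^\infty$. By (1),
$$\Gamma_k(f,g_2,\dots,g_k)=\int f\,d\nu$$
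for a finite signed measure $\nu$ with all absolute moments finite.

*Step 1: a cumulant is a covariance.* The formula for cumulants in terms of moments shows that
$$\kappa\big(Z,X(g_2),\dots,X(g_k)\big)=\mathbb E[ZY],$$
where $Y$ is a polynomial in $X(g_2),\dots,X(g_k)$ that does not depend on $Z$. Taking $Z=1$ gives $\mathbb EY=0$. Let $Y_x$ be the same polynomial in the variables $X(g_j(\cdot-x))$. By stationarity,
$$\mathbb E[X(f)Y_x]=\int f(x+y)\,\nu(dy).\tag{6}$$

*Step 2: $x\mapsto\operatorname{Cov}(Y_x,Y_0)$ is integrable.* Take one monomial from $Y_x$ and one from $Y_0$, and expand their covariance in cumulants. Each resulting product contains a cumulant involving both a shifted function $g_j(\cdot-x)$ and an unshifted function $g_l$. By (1), the absolute value of that cumulant has $x$-integral at most $C\|g_j\|_1\|g_l\|_1$. The other factors are bounded uniformly in $x$.

*Step 3: dilation.* Take real $h,\psi\in C_c^\infty$ and put $T_R=\int\psi(x/R)Y_x\,dx$. Then $\mathbb ET_R=0$, and Step 2 gives $\mathbb ET_R^2\le CR^d$. By (2), $\sigma(h_R)^2\le CR^{d-2m}$. Cauchy–Schwarz yields
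$$R^{-d}\,\mathbb E[X(h_R)T_R]=O(R^{-m}).$$
By (6) and Taylor's formula, the left side equals
$$\iint\psi(x)h(x+y/R)\,dx\,\nu(dy)=\sum_{|\beta|<m}\frac{R^{-|\beta|}}{\beta!}\int y^\beta\nu(dy)\int\psi\,\partial^\beta h+O(R^{-m}).$$
So the coefficient of $R^{-j}$ vanishes for each $j<m$. Since $\psi$ and $h$ are arbitrary, $\int y^\beta\nu(dy)=0$ for $|\beta|<m$.

*Step 4: conclusion.* Let $\mu_\gamma$ be the marginal of $u_1^\gamma c_k(du)$ in $(u_2,\dots,u_{k-1})$; it is a number if $k=2$. Step 3 says that
$$\iint(x+u_1)^\beta g_2(x+u_2)\cdots g_{k-1}(x+u_{k-1})\,g_k(x)\,dx\,c_k(du)=0$$
for all choices of the $g_j$. Hence $\sum_{\gamma\le\beta}\binom\beta\gamma x^{\beta-\gamma}dx\otimes\mu_\gamma=0$. Induction on $|\beta|$ gives $\mu_\beta=0$ for $|\beta|<m$, which is (5).

Taking $G$ to be a complex exponential shows that $\partial_{\xi_1}^\beta F_k=0$ on $V_1$ for $|\beta|<m$. Thus $F_k$ vanishes to order $m$ on $V_1$, and by symmetry on every $V_i$. ∎

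For a simple point process with correlation functions, the case $p=1$, restricted to distinct points, reads
$$\int\rho^T_{k}(x_1,\dots,x_{k-1},y)\,dy=-(k-1)\,\rho_{k-1}^T(x_1,\dots,x_{k-1})\quad\text{a.e.}$$
This is the identity assumed in [KY] and proved for the GEF in [ZG]. It therefore holds for every such process that is hyperuniform and clustering.

## 4. A division lemma

In this section $m\ge1$ and $k\ge d+2$. Let $B$ be the ring of complex polynomials on $V$. Let $I_i\subset B$ be the ideal generated by the monomials $\xi_i^\beta$ with $|\beta|=m$. It consists of the polynomials vanishing to order $m$ on $V_i$. Products of ideals of linear forms are studied in general in [CH]; the case we need has a short direct proof.

**Lemma 7.** $I_1\cap\dots\cap I_k=I_1I_2\cdots I_k$.

*Proof.* Put $n=k-1$, $A=\mathbb C[z_1,\dots,z_d]$ and $\mathfrak a=(z_1,\dots,z_d)^m$. In the coordinates $\xi_1,\dots,\xi_n$ we have
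$$B=A^{\otimes n},\qquad J:=I_1\cdots I_n=\mathfrak a^{\otimes n},$$
with tensor products over $\mathbb C$.

The two-term complex $A\to A/\mathfrak a$ has cohomology $\mathfrak a$ in degree $0$ and none elsewhere. By the Künneth formula, its $n$-th tensor power gives an exact sequence of $B$-modules
$$0\to J\to B\to E^1\to\dots\to E^n\to0,\qquad E^j=\bigoplus_{\substack{T\subset\{1,\dots,n\}\\|T|=j}}B\Big/\sum_{i\in T}I_i.\tag{7}$$
Exactness at $B$ says that $J=I_1\cap\dots\cap I_n$.

Now regard all these as $A$-modules through $z\mapsto\xi_k=-(\xi_1+\dots+\xi_n)$. Then $\mathfrak aB=I_k$.

If $|T|<n$, choose $l\in\{1,\dots,n\}\setminus T$ and use $\xi_k$ as a coordinate in place of $\xi_l$. This exhibits $B/\sum_{i\in T}I_i$ as the tensor product of $\mathbb C[\xi_k]$ with a vector space. Hence $E^1,\dots,E^{n-1}$ are free $A$-modules.

Dimension shifting along $0\to B/J\to E^1\to\dots\to E^n\to0$ gives
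$$\operatorname{Tor}_1^A(B/J,A/\mathfrak a)\cong\operatorname{Tor}_n^A(E^n,A/\mathfrak a).$$
By Hilbert's syzygy theorem $A$ has global dimension $d$. Since $n>d$, the right side is zero. Therefore $J/\mathfrak aJ\to B/\mathfrak aB$ is injective. This says that $J\cap I_k=JI_k$. ∎

The lemma fails for $k=d+1$: the polynomial $\det(\xi_1,\dots,\xi_d)^m$ lies in every $I_i$ but has degree less than $mk$.

**Lemma 8.** *Let $F\in C^\infty(V)$ vanish to order $m$ on each $V_i$, and let $r\in\mathbb N$. There are $T_\beta\in C^r(V)$ such that*
$$F(\xi)=\sum_{|\beta_1|=\dots=|\beta_k|=m}\xi_1^{\beta_1}\cdots\xi_k^{\beta_k}\,T_\beta(\xi).$$

*Proof.* Choose an integer $N>m(k+1)+r$. Write $F=p+G$, where $p$ is the Taylor polynomial of $F$ at $0$ of degree $N-1$.

If a smooth function vanishes on a linear subspace, so do its Taylor polynomials at $0$. Applying this to the derivatives of $F$ of order less than $m$ shows that $p\in I_i$ for all $i$. By Lemma 7, $p$ has the required form.

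The remainder $G$ vanishes to order $m$ on each $V_i$ and to order $N$ at $0$. Fix $j$ and use the coordinates $(\xi_i)_{i\ne j}$. Taylor's formula, applied in each of them in turn, gives
$$G=\sum_{\substack{|\beta_i|=m\\ (i\ne j)}}G_{j,\beta}\prod_{i\ne j}\xi_i^{\beta_i},\qquad G_{j,\beta}(\xi)=\int_{[0,1]^{k-1}}(\partial^\beta G)\big((t_i\xi_i)_{i\ne j}\big)\prod_{i\ne j}\frac{m(1-t_i)^{m-1}}{\beta_i!}\,dt.$$
Each $G_{j,\beta}$ is smooth and vanishes to order $N-m(k-1)$ at $0$.

Put $Q=\sum_{j=1}^k|\xi_j|^{2m}$. Away from $0$,
$$G=\sum_{j=1}^k\sum_\beta\frac{G_{j,\beta}}Q\;|\xi_j|^{2m}\prod_{i\ne j}\xi_i^{\beta_i}.$$
Here $|\xi_j|^{2m}\in I_j$. The quotient $G_{j,\beta}/Q$ is smooth away from $0$. Its derivatives of order $s\le r$ are $O(|\xi|^{N-m(k+1)-s})$ near $0$, so it extends to a $C^r$ function on $V$. ∎

## 5. The cumulant inequality

**Proposition 9.** *Suppose $S(\xi)=O(|\xi|^{2m})$ and $k\ge d+2$. If $a\in L^1\cap L^\infty$ and $b=\varphi*g$ with $g\in L^1$, then*
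$$|\kappa_k(X(a+b))|\le C\big(\|a\|_k+\|\nabla^mb\|_k\big)^k,$$
*with $C$ independent of $a$ and $g$.*

*Proof.* For $m=0$ this is Hölder's inequality, so let $m\ge1$. Note that $b$ and all its derivatives lie in $L^1\cap L^\infty$. Expand $\Gamma_k(a+b,\dots,a+b)$ by multilinearity.

*Terms containing $a$.* By symmetry, we may assume that $b$ occupies the first $j<k$ slots in (1) and $a$ the others. Fix $x$. By (5), the integral in $u$ is unchanged if we successively replace each $b(x+u_i)$, $i\le j$, by the Taylor remainder
$$\tau(x,u_i)=b(x+u_i)-\sum_{|\beta|<m}\partial^\beta b(x)\,u_i^\beta/\beta!.$$
The integral form of the remainder gives $\|\tau(\cdot,v)\|_k\le C|v|^m\|\nabla^mb\|_k$. Hölder's inequality in $x$ now bounds the term by
$$C\,\|\nabla^mb\|_k^j\,\|a\|_k^{k-j}\int|u|^{mj}\,|c_k|(du).$$

*The term $\Gamma_k(b,\dots,b)$.* By Proposition 6, Lemma 8 applies to $F_k$. Take $r>d(k-1)$. Choose $\chi\in C_c^\infty(V)$ equal to $1$ on $V\cap(\operatorname{supp}\hat\varphi)^k$. Since $\chi T_\beta\in C_c^r$, there is $t_\beta\in L^1(\mathbb R^{d(k-1)})$ with
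$$(\chi T_\beta)(\xi)=\int e^{i(\xi_1\cdot u_1+\dots+\xi_{k-1}\cdot u_{k-1})}\,t_\beta(u)\,du.$$
The function $\hat b$ is supported in $\operatorname{supp}\hat\varphi$, so we may replace $F_k$ by $\chi F_k$ in (4). Inverting the Fourier transform gives
$$\Gamma_k(b,\dots,b)=i^{-mk}\sum_\beta\iint\partial^{\beta_k}b(x)\prod_{l<k}\partial^{\beta_l}b(x+u_l)\,dx\;t_\beta(u)\,du.$$
By Hölder's inequality, its absolute value is at most $C\|\nabla^mb\|_k^k$. ∎

**Lemma 10.** *Let $1\le p\le\infty$. For $f\in C_c^\infty$ we have $\|D_mf\|_p\le C\|\nabla^mf\|_p$. For $h\in\Lambda^\alpha$ with $0\le\alpha\le m$,*
$$\|D_mh_R\|_p\le C_h\,R^{d/p-\alpha}.\tag{8}$$

*Proof.* Young's inequality gives $\|D_mf\|_p\le C\|f\|_p$ for every $f\in L^p$. This covers the cases $m=0$ and $\alpha=0$.

Otherwise let $\ell=\lceil\alpha\rceil-1<m$ and
$$\tau_f(x,y)=f(x-y)-\sum_{|\beta|\le\ell}\partial^\beta f(x)(-y)^\beta/\beta!.$$
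Let $\mu$ be $\delta_0-\varphi$, or $\partial^\gamma\varphi$ with $|\gamma|=m$. Then $\mu$ annihilates polynomials of degree at most $\ell$, so
$$\|\mu*f\|_p\le\int\|\tau_f(\cdot,y)\|_p\,|\mu|(dy).$$

For the first claim take $\alpha=m$ and use $\|\tau_f(\cdot,y)\|_p\le C|y|^m\|\nabla^mf\|_p$.

For $h\in\Lambda^\alpha$ we have $\|\tau_h(\cdot,y)\|_p\le C_h|y|^\alpha$. For $|y|\le1$ this follows from Taylor's formula and compact support, and for $|y|>1$ from the triangle inequality. Since $\tau_{h_R}(x,y)=\tau_h(x/R,y/R)$, we obtain (8). ∎

**Proof of Theorem 2.** Apply Proposition 9 with $b=\varphi*f$ and $a=f-b$. The last assertion follows from Lemma 10. ∎

## 6. The limit theorems

**Proof of Theorem 1.** Put $Z_R(h)=R^{m-d/2}\bar X(h_R)$. We have $R^{2m}S(\xi/R)\to P(\xi)$ and $R^{2m}S(\xi/R)\le C|\xi|^{2m}$. So (2) gives
$$\operatorname{Var}Z_R(h)\to(2\pi)^{-d}\int P|\hat h|^2,\qquad\sup_R\operatorname{Var}Z_R(h)\le C\|h\|_{H^m}^2.\tag{9}$$
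For $h\in C_c^\infty$ and $k\ge d+2$, Theorem 2 gives
$$\kappa_k(Z_R(h))=O\big(R^{k(m-d/2)}R^{d-mk}\big)=O\big(R^{-d(k-2)/2}\big).$$
Janson's theorem proves the claim for these $h$. It extends to $L^1\cap H^m$ by the density of $C_c^\infty$ in $H^m$ and the uniform bound in (9). Joint convergence follows from linearity and the Cramér–Wold device. Positivity of the limiting variance was noted after (3).

If $|c_2|$ has an exponential moment, then $S$ is real analytic. For a point process of positive intensity we have $S\not\equiv0$, because an integer-valued variable with non-integer mean has positive variance. Hence the order is finite. ∎

**Proof of Theorem 3.** Normalize so that $\sigma_n=1$. Put $b_n=\varphi*f_n$ and $a_n=f_n-b_n$. We have
$$|1-\hat\varphi(\xi)|^2+|\xi|^{2m}|\hat\varphi(\xi)|^2\le C\min(|\xi|,1)^{2m}\le C\,S(\xi).$$
Plancherel's theorem and (2) therefore give $\|D_mf_n\|_2\le C$.

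Choose $\varepsilon_n\to0$ so slowly that
$$\delta_n^2:=\int_{\{D_mf_n>\varepsilon_n\}}(D_mf_n)^2\to0.$$
Let $a_n'=a_n\mathbf 1_{\{D_mf_n\le\varepsilon_n\}}$. Then $\|a_n'\|_\infty\le\varepsilon_n$ and $\sigma(a_n-a_n')\le C\delta_n$.

Choose a Schwartz function $\eta$ with $\hat\eta=1$ on $\operatorname{supp}\hat\varphi$. Then $\nabla^mb_n=\eta*\nabla^mb_n$. Splitting this convolution according to whether $D_mf_n\le\varepsilon_n$ gives
$$\|\nabla^mb_n\|_\infty\le\varepsilon_n\|\eta\|_1+\delta_n\|\eta\|_2.$$

Thus $a_n'$ and $\nabla^mb_n$ are bounded in $L^2$ and tend to $0$ in $L^\infty$. They therefore tend to $0$ in $L^k$ for every $k>2$. By Proposition 9, all cumulants of $\bar X(a_n'+b_n)$ of order at least $d+2$ tend to $0$. This variable differs from $\bar X(f_n)$ by $o(1)$ in $L^2$, so its variance tends to $1$. Janson's theorem finishes the proof. ∎

**Proof of Theorem 4.** If $X$ has finite order $m\le\alpha$, then $\Lambda^\alpha\subset L^1\cap H^m$ and Theorem 1 applies. In (a) and (b) we may therefore assume that the order is infinite or exceeds $\alpha$.

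(a) Use Theorem 2 and (8) with $\lceil\alpha\rceil$ in place of $m$. For $k\ge d+2$,
$$\frac{|\kappa_k(X(h_R))|}{\sigma(h_R)^k}\le C\,R^{d-\alpha k}R^{(\alpha-\varepsilon)k}=C\,R^{d-\varepsilon k}.$$
This tends to $0$ for all large $k$, so Janson's theorem applies. The last sentence of (a) follows from (3).

(b) By (8), $\|D_mh_R\|_\infty\le CR^{-\alpha}=o(\sigma(h_R))$. So the integral in Theorem 3 vanishes for large $R$.

(c) If $h\in H^m$, use Theorem 1. Otherwise $\int P|\hat h|^2=\infty$, because ellipticity gives $P(\xi)\ge c|\xi|^{2m}$. Then (3) gives $R^{m-d/2}\sigma(h_R)\to\infty$, and (b) applies.

(d) By Young's inequality, $\|D_mh_R\|_p\le CR^{d/p}$. The expression in Theorem 3 is at most $\varepsilon^{2-p}\sigma(h_R)^{-p}\|D_mh_R\|_p^p$, which tends to $0$. ∎

## 7. Zeros of the Gaussian entire function

Let $X$ be the zero process of the GEF. It is stationary on $\mathbb R^2$ with intensity $1/\pi$. We use two published facts.

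- Its correlation functions are bounded, and they factorize over separated groups of points with an error of Gaussian decay in the distance [NS2, Theorems 1.3 and 1.4].
- Its structure factor satisfies $S(\xi)\asymp\min(|\xi|^4,1)$ [NS1, Theorem 1.1].

So $X$ is clustering and elliptic of order $m=2$, and $m-d/2=1$.

**Proof of Theorem 5.** Theorem 4(c) answers Q1, and Theorem 4(b) answers Q2. Theorem 4(d) with $p=2/|\alpha|$ gives the last assertion. It remains to construct the counterexample to Q3.

*Step 1: a bounded function with large variance.* Take a nonzero $\chi\in C_c^\infty$ with $\chi\ge0$, supported at distance at least $1$ from $[0,1]^2$. Put
$$g_0(x)=\chi(x)\sum_{n\ge1}n^{-2}\cos(2^nx_1).$$
Uniformly for $|\zeta|\le1$,
$$\hat g_0(2^ne_1+\zeta)=\tfrac12n^{-2}\hat\chi(\zeta)+O(2^{-n}).$$
Choose $n$ with $2R\le2^n<4R$, and restrict the integral in (2) to the unit disc about $2^ne_1$. On that disc $S(\xi/R)\ge c$. Hence, for all large $R$,
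$$\sigma((g_0)_R)\ge cR/\log^2R.\tag{10}$$

*Step 2: sparse spikes.* Since $S$ is bounded and $S(0)=0$, (2) gives $\sigma(f_R)=o(R)$ for every $f\in L^1\cap L^2$. Put $\eta_j=1/j!$. Given $g_0,\dots,g_{j-1}$, choose $R_j\ge j+1$ so large that
$$\sigma\big((g_0+\dots+g_{j-1})_{R_j}\big)\le\eta_jR_j/j.\tag{11}$$
Divide $[0,1]^2$ into equal squares of side $\delta_j\le e^{-R_j}$. Inside each, take the concentric square of side $\delta_j/R_j$. Let $E_j$ be their union, so that $|E_j|=R_j^{-2}$. Set
$$g_j=\eta_jR_j\mathbf 1_{E_j},\qquad h=\sum_{j\ge0}g_j.$$
Since $\|g_j\|_2=\eta_j$ for $j\ge1$, the function $h$ lies in $L^2$. It has compact support.

*Step 3: regularity.* Let $B$ be a disc of radius $r\le1$ and let $j\ge1$. If $r\ge\delta_j$, counting the squares that meet $B$ gives $|B|^{-1}\int_Bg_j^2\le C\eta_j^2$. If $r<\delta_j$, then $\|g_j\|_\infty=\eta_jR_j\le\eta_j\log(1/r)$. Summing over $j$,
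$$\Big(\frac1{|B|}\int_Bh^2\Big)^{1/2}\le C\log(e/r).$$
Consequently $\|h*r^{-2}\varphi(\cdot/r)\|_\infty\le C\log(e/r)$ for $0<r\le1$. So $h\in B^\alpha_{\infty,\infty}$ for every $\alpha<0$.

*Step 4: variance.* The supports of $g_0$ and $h-g_0$ are at distance at least $1$. By (1), the covariance of $X((g_0)_R)$ and $X((h-g_0)_R)$ is at most $CR^2\,|c_2|(\{|u|\ge R\})$ in absolute value. This tends to $0$. With (10) we get $\sigma(h_R)\ge cR/\log^2R$ for all large $R$.

*Step 5: failure of normality.* Let $M_j=X(R_jE_j)$, the number of zeros in a set of area $1$. It has mean $1/\pi$. Since $M_j^2\ge M_j$, its variance is at least $(\pi-1)/\pi^2$. Also $X((g_j)_{R_j})=\eta_jR_jM_j$.

At scale $R_j$, the earlier terms are controlled by (11). The later terms have standard deviation at most $CR_j\sum_{i>j}\eta_i\le C\eta_jR_j/j$. Therefore
$$\frac{\bar X(h_{R_j})}{\sigma(h_{R_j})}=\frac{M_j-1/\pi}{\sqrt{\operatorname{Var}M_j}}+o(1)\quad\text{in }L^2.$$
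The fraction on the right is at least $-(\pi-1)^{-1/2}>-1$. So the probability that the left side is at most $-1$ tends to $0$. This rules out a standard normal limit. ∎

## 8. The finite order hypothesis is needed

Let $h\neq0$ be a real even Schwartz function with $\hat h$ supported in $\{1\le|\xi|\le2\}$. Put $R_j=4^j$ and $w_j=e^{-R_j}$. Let $\Pi_j$ be independent Poisson processes of intensities $R_j^{-d}$, and define the stationary signed measure
$$X(dx)=\sum_{j\ge1}w_j\sum_{y\in\Pi_j}h\Big(\frac{x-y}{R_j}\Big)\,dx.$$
The inner sums, taken with $|h|$, have a common law with all moments finite. So $|X|$ has all local moments.

The measure $c_k$ has density $\sum_jw_j^k\,q_k(u/R_j)$, where $q_k(u)=\int h(z)\prod_{i<k}h(z+u_i)\,dz$ is a Schwartz function. Hence $X$ is clustering.

Different scales have disjoint Fourier supports, so
$$X(h_{R_j})=w_jR_j^d\sum_{y\in\Pi_j}(h*h)(y/R_j).$$
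The law of the last sum does not depend on $j$, and its fourth cumulant is $\int(h*h)^4>0$. Thus $h$ is not asymptotically normal. In the class of random measures considered here, clustering alone does not imply the central limit theorem.

## References

- [BYY1] B. Błaszczyszyn, D. Yogeshwaran, J. E. Yukich, *Limit theory for geometric statistics of point processes having fast decay of correlations*, Ann. Probab. 47 (2019).
- [BYY2] B. Błaszczyszyn, D. Yogeshwaran, J. E. Yukich, *Limit theory for Lipschitz-localized statistics in random geometric models*, arXiv:2605.28430.
- [CH] A. Conca, J. Herzog, *Castelnuovo–Mumford regularity of products of ideals*, Collect. Math. 54 (2003).
- [H] L. Heinrich, *Asymptotic goodness-of-fit tests for point processes based on scaled empirical K-functions*, arXiv preprint, June 2017.
- [J] S. Janson, *Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs*, Ann. Probab. 16 (1988).
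- [KY] M. Krishnapur, D. Yogeshwaran, *Stationary random measures: covariance asymptotics, variance bounds and central limit theorems*, arXiv:2411.08848.
- [Mal] V. A. Malyshev, *The central limit theorem for Gibbsian random fields*, Soviet Math. Dokl. 16 (1975).
- [Mar] Ph. A. Martin, *Sum rules in charged fluids*, Rev. Mod. Phys. 60 (1988).
- [Mas] G. Mastrilli, *Asymptotic fluctuations of smooth linear statistics of independently perturbed lattices*, arXiv:2503.02627.
- [MY] Ph. A. Martin, T. Yalcin, *The charge fluctuations in classical Coulomb systems*, J. Stat. Phys. 22 (1980).
- [NS1] F. Nazarov, M. Sodin, *Fluctuations in random complex zeroes: asymptotic normality revisited*, Int. Math. Res. Not. (2011); arXiv:1003.4251.
- [NS2] F. Nazarov, M. Sodin, *Correlation functions for random complex zeroes: strong clustering and local universality*, Comm. Math. Phys. 310 (2012); arXiv:1005.4113.
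- [NS3] F. Nazarov, M. Sodin, *Random complex zeroes and random nodal lines*, Proc. ICM 2010; arXiv:1003.4237.
- [RV] B. Rider, B. Virág, *Complex determinantal processes and $H^1$ noise*, Electron. J. Probab. 12 (2007).
- [ST] M. Sodin, B. Tsirelson, *Random complex zeroes, I. Asymptotic normality*, Israel J. Math. 144 (2004).
- [ZG] X. Zhu, F. Guo, *Higher-order sum rules for zeros of the planar Gaussian entire function*, arXiv:2610.23697.
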